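\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vc}{\vec{c}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\ACM}{\mathsf{ACM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}

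\title[ACM bundles of minimal rank via incident planes]{ACM bundles of minimal rank on Geigle-Lenzing projective spaces via incident planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arithmetically Cohen-Macaulay (ACM) bundles on a Geigle-Lenzing projective space of dimension $d$ with an arbitrary number of weighted hyperplanes. A nonsplit ACM bundle has rank at least $2^d$. For $d\ge 2$, those of rank $2^d$ come from Ulrich modules over intersections of diagonal quadrics and satisfy a Gale duality. They are extension bundles when there are $d+2$ weights, which proves a conjecture of Chen-Ruan-Weng. With more weights they have moduli and depend on the position of the hyperplanes.

We classify the rank four ACM bundles on all Geigle-Lenzing planes by configurations of pairwise incident planes in $\PP^5$, and prove that the lines along which such a bundle ramifies are dual to singular points of a sextic curve. Consequently, nine is the exact bound for the number of general lines, and thirteen or more lines must be dual to points of a cubic. Conversely, any set of at least $d+2$ points in general position on an elliptic normal curve occurs. We also classify the bundles of rank $2^d$ on general Geigle-Lenzing spaces of dimension $d\ge 6$.
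\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of a singularity category can be read from its Cohen-Macaulay modules of smallest rank. For triangle singularities, Kussin, Lenzing and Meltzer \cite{KLM} showed that the indecomposable rank two bundles on the associated weighted projective line are the extension bundles, and they built tilting objects out of them. For hypersurfaces of higher dimension, Buchweitz, Greuel and Schreyer \cite{BGS} predicted that the smallest rank grows exponentially with the dimension.

Herschend, Iyama, Minamoto and Oppermann \cite{HIMO} extended the theory of weighted projective lines to Geigle-Lenzing (GL) projective spaces. On a GL plane with four weights, Chen, Ruan and Weng \cite{CRW} constructed certain arithmetically Cohen-Macaulay (ACM) bundles of rank four, the $2$-extension bundles. They conjectured that these are the only indecomposable ACM bundles of rank two, three or four, and proved this when one weight equals two \cite[Conjecture 5.3, Theorem 5.4]{CRW}.

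In this paper we take up the underlying question for all GL projective spaces: what is the least rank of a nonsplit ACM bundle, and which bundles attain it? We work over $k=\mathbb{C}$. Let $C=k[T_0,\dots,T_d]$ and $U=C_1$. Fix linear forms $\ell_1,\dots,\ell_n\in U$ in \emph{general position}, meaning that any set of at most $d+1$ of them is independent, and fix weights $p_1,\dots,p_n\ge2$. The GL space $\X$ is attached to the graded ring
$$R=C[X_1,\dots,X_n]/(X_i^{p_i}-\ell_i\mid 1\le i\le n).$$
The case $n=d+2$ gives the Brieskorn-Pham singularities. We write $H_i\subset\PP^d$ for the hyperplane $\ell_i=0$, and call $[\ell_i]\in\PP(U)$ its \emph{dual point}.

An ACM bundle is \emph{split} if it is a sum of line bundles, and we call it \emph{minimal} if it is nonsplit of rank $2^d$. We say that it is \emph{ramified} along $H_i$ if no twist of it is pulled back from the GL space with the $i$-th weight omitted. When all weights equal two, $R$ is an intersection of diagonal quadrics, and we single out a class of Ulrich modules over it, the \emph{thin} modules, by their Hilbert function (Definition \ref{def:thin}). An elementary operation called \emph{inflation} transports them to arbitrary weights (Section \ref{sec:inflation}).

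\begin{theorem}[Theorems \ref{thm:bound} and \ref{thm:structure}, Corollary \ref{cor:extension}]\label{thm:A}
Let $\X$ be a GL projective space of dimension $d\ge2$.
\begin{itemize}
\item[(a)] Every nonsplit ACM bundle on $\X$ has rank at least $2^d$.
\item[(b)] The minimal bundles are precisely the inflations of the thin modules attached to sets of at least $d+2$ of the hyperplanes.
\item[(c)] The minimal bundles ramified along exactly $d+2$ hyperplanes are the $d$-extension bundles. In particular, \cite[Conjecture 5.3]{CRW} holds.
\end{itemize}
\end{theorem}

There are only finitely many extension bundles up to twist. Beyond the Brieskorn-Pham case the picture changes completely.

\begin{theorem}[Proposition \ref{prop:curves}, Theorem \ref{thm:gale}, Corollary \ref{cor:dplus3}]\label{thm:B}
Consider $n\ge d+2$ hyperplanes in general position in $\PP^d$, where $d\ge1$.
\begin{itemize}
\item[(a)] If the dual points lie on a rational or an elliptic normal curve, then a thin module exists, however large $n$ is.
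\item[(b)] The thin modules are in bijection with those of the Gale dual arrangement in $\PP^{n-d-2}$.
\item[(c)] For $n=d+3$, they are parametrized by a nonempty open subset of the $d$-dimensional moduli space $M_{0,d+3}$ of pointed rational curves.
\end{itemize}
\end{theorem}

Our main result treats GL planes with any number of weights. It ties their rank four bundles to Morin's problem on pairwise incident planes \cite{Mo}, and gives a converse to Theorem \ref{thm:B}(a).

\begin{theorem}[Theorems \ref{thm:config} and \ref{thm:sextic}, Corollary \ref{cor:cubic}]\label{thm:C}
For $n\ge4$ lines in general position in $\PP^2$, thin modules correspond bijectively to classes of admissible configurations of $n+1$ pairwise incident planes in $\PP^5$. Moreover, let $E$ be an indecomposable ACM bundle of rank four on a GL plane, and let $Z$ be the set of points dual to the lines along which $E$ is ramified.
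\begin{itemize}
\item[(a)] Some plane sextic, possibly nonreduced, is singular at every point of $Z$.
\item[(b)] If $|Z|\ge13$, then $Z$ lies on a plane cubic.
\end{itemize}
\end{theorem}

Sextics of this kind occur in O'Grady's work on incident planes and EPW sextics \cite{OG1,OG2}, and the divisor of bidegree $(2,2)$ used in our proof is modelled on the one studied by Kapustka and Verra \cite{KV}; see also \cite{DM}. For arbitrary incident planes the equation of the sextic can vanish identically, and then the points may be arbitrary. The main work is to show that the Cohen-Macaulay condition rules this out.

Combining these results, we treat \emph{general} arrangements, that is, those in a suitable dense Zariski open set.

\begin{theorem}[Theorem \ref{thm:general}]\label{thm:D}
Let $\X$ be a GL space with general hyperplanes and arbitrary weights. Assume $d=2$ or $d\ge6$, and let $d+2\le r\le n$. Then $\X$ has a minimal bundle ramified along exactly $r$ hyperplanes if and only if
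\begin{equation}\label{eq:dynkin}
\frac12+\frac1{d+1}+\frac1{r-d-1}\ge1 .
\end{equation}
\end{theorem}

Condition \eqref{eq:dynkin} says that the diagram $T_{2,d+1,r-d-1}$, which governs the Cremona action on $r$ points of $\PP^d$ \cite{DO}, is Dynkin or extended Dynkin. It means $r\le9$ for $d=2$, and $r\le d+3$ for $d\ge6$. In the latter case Theorems \ref{thm:A}(c) and \ref{thm:B}(c) therefore list all minimal bundles. For $3\le d\le5$ we prove that \eqref{eq:dynkin} is sufficient, but we do not prove that it is necessary; Remark \ref{rem:open} reduces this to a single case. Our arguments use the full grading of $R$, so they do not settle the conjecture of \cite{BGS}.

Section \ref{sec:prelim} describes Cohen-Macaulay modules by systems of lattices. Section \ref{sec:rank} contains the rank bound and the case of $d+2$ hyperplanes. In Section \ref{sec:thin} we study thin modules and finish the proofs of Theorems \ref{thm:A} and \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:planes}, and Theorem \ref{thm:D} in Section \ref{sec:general}.

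\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and introduce three operations on Cohen-Macaulay modules. For the sake of induction, we allow $d=0$ and weights $p_i=1$. A weight equal to one can be deleted without changing anything.

\subsection{Geigle-Lenzing projective spaces}
The ring $R$ is graded by the abelian group $\LL$ with generators $\vx_1,\dots,\vx_n,\vc$ and relations $p_i\vx_i=\vc$, where $\deg X_i=\vx_i$ and $\deg T_j=\vc$. It is a complete intersection, hence Gorenstein, and it is a polynomial ring if $n\le d+1$. All modules are finitely generated and $\LL$-graded. Let $\CM^{\LL}R$ be the category of maximal Cohen-Macaulay modules, that is, of modules which are free over $C$. Its free objects are both projective and injective in it.

For $d\ge1$, sheafification identifies $\CM^{\LL}R$ with the category $\ACM\X$ of ACM bundles, and free modules with split bundles \cite{HIMO}. We work with modules from now on.

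\subsection{Lattices, faces and layers}
We use the parabolic description of graded modules; compare \cite{IL,LO}. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put $e_I=\sum_{i\in I}e_i$. For $M\in\CM^{\LL}R$ and $\alpha\in\Z^n$, let
$$M_\alpha=X^{-\alpha}\bigoplus_{t\in\Z}M_{\sum\alpha_i\vx_i+t\vc}\ \subset\ M[(\ell_1\cdots\ell_n)^{-1}].$$
These \emph{lattices} are free $C$-modules, graded by $t$, and they satisfy
\begin{equation}\label{eq:lattice}
M_\alpha\subset M_{\alpha+e_i},\qquad M_{\alpha+p_ie_i}=\ell_i^{-1}M_\alpha .
\end{equation}
Conversely, every system of graded free $C$-modules of finite rank satisfying \eqref{eq:lattice} defines an object of $\CM^{\LL}R$. The common rank of the lattices is $\rk M$. Since both sides are reflexive and agree at the primes of height one, we have
\begin{equation}\label{eq:intersection}
M_{\alpha-e_I}=\bigcap_{i\in I}M_{\alpha-e_i}\qquad(I\ne\emptyset).
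\end{equation}
Free $R$-modules correspond to direct sums of systems of the form
\begin{equation}\label{eq:free}
\alpha\longmapsto\prod_i\ell_i^{-h_i(\alpha_i)}\,C(t),
\end{equation}
where each $h_i:\Z\to\Z$ is nondecreasing and $h_i(b+p_i)=h_i(b)+1$.

Assume $d\ge1$ and fix a direction $i$. Let $R'$ be the ring obtained by omitting $(\ell_i,p_i)$. Then $\overline R=R'/(\ell_i)=R/(X_i)$ is the ring of the arrangement induced on $H_i\simeq\PP^{d-1}$, which is again in general position. For $b\in\Z$, the lattices with $\alpha_i=b$ form a module $F^i_bM\in\CM R'$ of the same rank as $M$, called a \emph{face}. We call
$$\gr^i_bM=F^i_bM/F^i_{b-1}M$$
a \emph{layer}. Up to twist, faces and layers depend only on $b$ modulo $p_i$.

\begin{lemma}\label{lem:layers}
Let $d\ge1$ and $M\in\CM^{\LL}R$. Consider $p_i$ consecutive layers in direction $i$.
\begin{itemize}
\item[(a)] They belong to $\CM\overline R$, and they are the factors of a filtration of $N/\ell_iN$ for a face $N$. In particular, their ranks add up to $\rk M$.
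\item[(b)] The module $M$ is free if and only if all these layers are free.
\item[(c)] If $N\in\CM R'$ and $N/\ell_iN$ has a nonzero free $\overline R$-summand, then $N$ has a nonzero free summand.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The module $M_\alpha/M_{\alpha-e_i}$ is killed by $\ell_i$ and has projective dimension at most one over $C$. Hence it is free over $C/(\ell_i)$. The filtration comes from $F^i_{b-p_i}M=\ell_iF^i_bM$.

(b) The element $X_i$ is regular on $R$ and on $M$, and $M/X_iM$ is the direct sum of the layers.

(c) A surjection $N\to\overline R(\vx)$ lifts to $R'(\vx)$ because $\Ext^1_{R'}(N,R')=0$. The lift is surjective by Nakayama's lemma.
\end{proof}

We call $b$ a \emph{jump} of $M$ in direction $i$ if $\gr^i_bM\ne0$. All lattices of a layer have the same rank. Therefore a face of $M$ has the same jumps as $M$ in each of the remaining directions.

\subsection{Inflation}\label{sec:inflation}
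Let $1\le q_i\le p_i$, and let $f_i:\Z\to\Z$ be nondecreasing surjections with $f_i(b+p_i)=f_i(b)+q_i$. Put $f=(f_1,\dots,f_n)$. For a Cohen-Macaulay module $N$ with weights $(q_i)$, its \emph{inflation} $f^*N$ is the module with weights $(p_i)$ given by
$$(f^*N)_\alpha=N_{f(\alpha)}.$$
This functor is fully faithful and preserves the rank. It preserves and reflects freeness, since the form \eqref{eq:free} is kept both by inflation and by restricting the indices along a periodic section of $f$. The same formula defines an exact functor on all graded modules, if the inclusions in \eqref{eq:lattice} are replaced by the maps $X_i$.

Let $d\ge1$, and suppose that $M\ne0$ has exactly $q_i$ jumps modulo $p_i$ in direction $i$. Choose $f_i$ so that $f_i(b)\ne f_i(b-1)$ exactly at these jumps. Then $M\simeq f^*N$ for a module $N$ that is unique up to twist. In a direction with $q_i=1$, inflation is extension of scalars followed by a twist. Thus $M$ is ramified along $H_i$ if and only if $q_i\ge2$.

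\section{The least rank of an ACM bundle}\label{sec:rank}

In this section we prove the rank bound and determine the minimal modules that involve only $d+2$ hyperplanes.

\subsection{The rank bound}

\begin{theorem}\label{thm:bound}
Every nonfree module $M\in\CM^{\LL}R$ has rank at least $2^d$.
\end{theorem}
\begin{proof}
We use induction on $n$, for all $d$ at once. There is nothing to prove if $n=0$ or $d=0$. Otherwise fix a direction $i$. By Lemma \ref{lem:layers}(b), at least one of the $p_i$ layers is nonfree. If two of them are nonfree, then $\rk M\ge2\cdot2^{d-1}$ by induction.

Suppose that exactly one layer $Q$ is nonfree. Since free modules are projective and injective in $\CM\overline R$, Lemma \ref{lem:layers}(a) gives a face $N$ with
\begin{equation}\label{eq:onelayer}
N/\ell_iN\simeq Q\oplus(\text{the other layers}).
\end{equation}
Hence $N$ is nonfree, and $\rk M=\rk N\ge2^d$ by induction.
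\end{proof}

A nonfree module of rank $2^d$ in $\CM^{\LL}R$ is called \emph{minimal}. By the theorem it is indecomposable.

\begin{proposition}\label{prop:twojumps}
Let $d\ge1$ and let $M$ be minimal. If $M$ is ramified along $H_i$, then it has exactly two jumps modulo $p_i$ in direction $i$, and both layers are minimal.
\end{proposition}
\begin{proof}
If two layers are nonfree, they use up the whole rank, and the assertion follows. If only one is nonfree, the face $N$ in \eqref{eq:onelayer} is minimal and so has no free summand. By Lemma \ref{lem:layers}(c) the other layers vanish, and $M$ is unramified along $H_i$.
\end{proof}

For $d\ge1$, we call a minimal module \emph{primitive} if all weights equal two and it is ramified along every hyperplane. This forces $n\ge d+2$. By Proposition \ref{prop:twojumps}, every minimal module is an inflation of a primitive module for the hyperplanes along which it is ramified. A nonfree face of a primitive module is again primitive.

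\begin{lemma}\label{lem:freeface}
Let $M$ be primitive and assume that $P=F^i_bM$ is free. Put $Q=\gr^i_bM$.
\begin{itemize}
\item[(a)] The map $P\to Q$ is a projective cover over $R'$. Hence $Q$ has exactly $2^d$ minimal generators, and $M$ is determined by $Q$ and $b$.
\item[(b)] If $d\ge2$, then $Q$ is primitive.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The kernel of $P/\ell_iP\to Q$ is the minimal module $\gr^i_{b-1}M$. It has no free summand, so it lies in the radical. Thus $P\to Q$ is a projective cover. Its kernel is $F^i_{b-1}M$, and the remaining faces in direction $i$ are given by \eqref{eq:lattice}.

(b) The module $Q$ is minimal. Suppose that it has only one jump modulo two in a direction $j\ne i$. Then it is inflated from weight $q_j=1$, so it is a quotient of a free module inflated in the same way. Its projective cover $P/\ell_iP$ is a summand of that free module. So $P$, and therefore $M$, has only one jump modulo two in direction $j$, a contradiction.
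\end{proof}

\subsection{Extension bundles}

\begin{proposition}\label{prop:unique}
If $n=d+2$ and all weights equal two, then any two minimal modules are isomorphic up to twist.
\end{proposition}
\begin{proof}
For $d=0$, a module of rank one is a system $T_0^{-h(\alpha)}C(t)$, where $h$ is nondecreasing, $h(\alpha+2e_i)=h(\alpha)+1$, and we may assume $h(0)=0$. It fails to have the form \eqref{eq:free} exactly when $(h(e_1),h(e_2),h(e_1+e_2))$ is $(0,0,1)$ or $(1,1,1)$. These two functions are translates of each other.

For $d\ge1$, a minimal module is primitive, and its faces are free because $R'$ is a polynomial ring. The assertion follows by induction from Proposition \ref{prop:twojumps} and Lemma \ref{lem:freeface}(a).
\end{proof}

Every module $Y$ has a \emph{Cohen-Macaulay approximation}, that is, a surjection $M\to Y$ with $M\in\CM^{\LL}R$ whose kernel has finite projective dimension. After its free summands are removed, $M$ is unique up to isomorphism, and we denote the result by $\rho(Y)$. By a \emph{$d$-extension bundle} we mean a twist of
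$$\rho\bigl(R/(X_i^{\lambda_i}\mid i\in I)\bigr),\qquad |I|=d+2,\quad 1\le\lambda_i\le p_i-1 .$$
For $(d,n)=(2,4)$, these are exactly the $2$-extension bundles by \cite[Theorem 5.1]{CRW}.

\begin{corollary}\label{cor:extension}
Let $d\ge1$. The minimal modules ramified along exactly $d+2$ hyperplanes are the $d$-extension bundles. For $n=d+2$, there are no other minimal modules.
\end{corollary}
\begin{proof}
First let $n=d+2$ and let all weights be two. Then $R$ is a quadric hypersurface, and $\rho(k)$ is one of the two cokernels of the Koszul matrix factorization, which has size $2^{d+1}$; see \cite{BEH}. Both cokernels are nonfree and their ranks add up to $2^{d+1}$. By Theorem \ref{thm:bound}, $\rho(k)$ is minimal. By Proposition \ref{prop:unique}, it is the only minimal module up to twist.

In general, the modules in question are therefore the inflations $f^*\rho(k)$, where $q_i=2$ on a set $I$ of size $d+2$ and $q_i=1$ elsewhere. Inflation is exact and preserves free modules, so $f^*\rho(k)\simeq\rho(f^*k)$. Finally, $f^*k$ is a twist of $R/(X_i^{\lambda_i}\mid i\in I)$ with $\lambda_i=|f_i^{-1}(0)|$, and all values $1\le\lambda_i\le p_i-1$ occur.
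\end{proof}

\section{Thin modules}\label{sec:thin}

The aim of this section is to construct primitive modules and to compute their Hilbert functions. All weights equal two. Let $|\cdot|:\LL\to\Z$ be the homomorphism with $|\vx_i|=1$, and put $|\alpha|=\sum\alpha_i$ for $\alpha\in\Z^n$. The kernel $\LL_0$ of $|\cdot|$ is the group of vectors of even weight in $(\Z/2)^n$.

\subsection{Definition and constructions}

\begin{definition}\label{def:thin}
Let $n\ge d+2$. A module $M\in\CM^{\LL}R$ is \emph{thin} if
$$\dim_kM_{\vx}=\binom{|\vx|+d}{d}\ \text{ for }|\vx|\ge0,\qquad M_{\vx}=0\ \text{ for }|\vx|<0 .$$
\end{definition}

A thin module has rank $2^d$, and its $\Z$-graded Hilbert series is $2^{n-1}/(1-t)^{d+1}$. Any $d+1$ of the $X_i$ form a system of parameters. Over the polynomial ring they generate, $M$ is thus free on $2^{n-1}$ generators of degree zero. In other words, $M$ is an Ulrich module. Since $2^{n-1}>2^d$, it is minimal. For $d\ge1$, all its layers are twists of thin modules, so it is primitive. If $n\ge d+3$, its faces are twists of thin modules too.

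Here is a construction. Let $S=k[y_0,\dots,y_d]$, and let $\iota:C\to S$ be a finite homomorphism with $\iota(U)\subset S_2$. Suppose that each $\iota(\ell_i)$ is a product $u_iv_i$ of linear forms. Since $S$ is free over $C$, the lattices
\begin{equation}\label{eq:model}
M_\alpha=\prod_iu_i^{-\lceil\alpha_i/2\rceil}v_i^{-\lfloor\alpha_i/2\rfloor}\ \bigoplus_{t\in\Z}S_{|\alpha|+2t}
\end{equation}
are free. They satisfy \eqref{eq:lattice} and define a thin module.

\begin{proposition}\label{prop:curves}
Let $d\ge1$ and $n\ge d+2$. If the points $[\ell_i]$ lie on a rational normal curve or on a smooth elliptic normal curve $\Gamma\subset\PP(U)$, then there is a thin module of the form \eqref{eq:model}.
\end{proposition}
\begin{proof}
Put $\mathcal L=\OO_\Gamma(1)$. Then $U^*=H^0(\mathcal L)$, and $\ell_i$ is evaluation at a point $z_i\in\Gamma$. Take a double cover $\Gamma'\to\Gamma$ by a curve of the same genus, and a line bundle $\mathcal L'$ on $\Gamma'$ with norm $\mathcal L$. It has the same degree as $\mathcal L$, so $h^0(\mathcal L')=d+1$. The norm $H^0(\mathcal L')\to H^0(\mathcal L)$ is a quadratic map which vanishes only at zero, so it defines a finite homomorphism $\iota$. If $z_i'+z_i''$ is the fibre over $z_i$, then $\iota(\ell_i)$ is the product of the evaluations at $z_i'$ and $z_i''$.
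\end{proof}

For a plane cubic, this is Hesse's presentation of the curve as the discriminant of a net of conics; see \cite{Be}. Recall that any $d+3$ points in general position lie on a rational normal curve, so the proposition always applies when $n\le d+3$.

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
For $d\ge2$, every primitive module is a twist of a thin module. Hence, for arbitrary weights, the minimal modules are exactly the inflations of thin modules.
\end{theorem}
\begin{proof}
We use induction on $n$, for all $d\ge2$ at once. For $n=d+2$, combine Propositions \ref{prop:unique} and \ref{prop:curves}. Let $n\ge d+3$ and let $M$ be primitive. We claim that no face of $M$ is free. Suppose that $P=F^i_bM$ is free.

\emph{Case $1$: $d\ge3$.} By Lemma \ref{lem:freeface}, $\gr^i_bM$ is primitive and has $2^d$ generators. By induction it is a twist of a thin module, so it needs $2^{n-2}>2^d$ generators. This is a contradiction.

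\emph{Case $2$: $d=2$.} Write $P$ as a sum of four free modules of rank one. In each direction $j\ne i$, both layers of $P$ have rank two. So the parity of the jump in direction $j$ divides the four summands into two pairs. There are three such divisions and at least four directions. Hence two directions $j,l$ give the same division, say $\{1,2\},\{3,4\}$.

The layers of $P$ in direction $j$ are then unramified along $H_l$. They are faces of the layers of $M$ in direction $j$, so the latter are not primitive. By Lemma \ref{lem:freeface}(b), all faces of $M$ in direction $j$ are nonfree, and by induction they are twists of thin modules. The Hilbert function now shows that every lattice $M_\alpha$ is a shift of
\begin{equation}\label{eq:types}
C\oplus C(-1)^3\quad\text{or}\quad C^3\oplus C(-1).
\end{equation}
Let $\delta_1,\dots,\delta_4$ be the degrees of the generators of the four summands of $P_\alpha$. By \eqref{eq:types}, $\delta_1+\delta_2-\delta_3-\delta_4=\pm1$ for all $\alpha$. But changing the parity of $\alpha_j$ changes this number by two, and so does changing the parity of $\alpha_l$, independently. Thus it takes at least three values, a contradiction.

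This proves the claim. All faces of $M$ are therefore primitive, and by induction they are twists of thin modules. So on each face the Hilbert function of $M$ is that of Definition \ref{def:thin}, with $|\vx|$ shifted by an integer. Two faces in different directions share a lattice, so all these integers agree.
\end{proof}

\subsection{Gale duality}
Let $n=d+d'+2$, and split $\{1,\dots,n\}=I\sqcup J$ with $|I|=d+1$. We use indices $a,b\in I$ and $j,l\in J$. Write $\ell_j=\sum_a\lambda_{ja}\ell_a$. The \emph{Gale dual} arrangement in $\PP^{d'}$ is given by a basis $(\ell'_j)_{j\in J}$ of linear forms together with $\ell'_a=-\sum_j\lambda_{ja}\ell'_j$. It is again in general position \cite{EP}.

The next result is an elementary graded version of the Clifford algebra correspondence for modules over intersections of quadrics \cite{BEH,ES2}.

\begin{theorem}\label{thm:gale}
There is a bijection between the isomorphism classes of thin modules for an arrangement and those for its Gale dual.
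\end{theorem}
\begin{proof}
A thin module has the form $k[X_a\mid a\in I]\otimes V$, where $V$ is an $\LL_0$-graded space with one-dimensional components. Each $X_j$ acts as $\sum_aX_aA_{ja}$, for operators $A_{ja}$ on $V$ of degree $\vx_j-\vx_a$. Conversely, such operators define a thin module exactly when the $X_j$ commute and $X_j^2=\sum_a\lambda_{ja}X_a^2$. For $a\ne b$ and $j\ne l$, these conditions read
\begin{equation}\label{eq:clifford}
\begin{gathered}
A_{ja}^2=\lambda_{ja},\qquad A_{ja}A_{jb}=-A_{jb}A_{ja},\qquad A_{ja}A_{la}=A_{la}A_{ja},\\
[A_{ja},A_{lb}]+[A_{jb},A_{la}]=0 .
\end{gathered}
\end{equation}
For the Gale dual, $X_a$ acts as $\sum_jX_jA'_{ja}$, and the conditions are
\begin{equation}\label{eq:clifford2}
\begin{gathered}
(A'_{ja})^2=-\lambda_{ja},\qquad A'_{ja}A'_{jb}=A'_{jb}A'_{ja},\qquad A'_{ja}A'_{la}=-A'_{la}A'_{ja},\\
[A'_{ja},A'_{lb}]-[A'_{jb},A'_{la}]=0 .
\end{gathered}
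\end{equation}
Consider the Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_n$ with $\gamma_i^2=1$. Its even part $K$ is $\LL_0$-graded with one-dimensional components. Put
$$V'=\bigoplus_{\vx\in\LL_0}V_{\vx}\otimes K_{\vx},\qquad \gamma_{ja}=\gamma_j\gamma_a,\qquad A'_{ja}=A_{ja}\otimes\gamma_{ja}.$$
We have $\gamma_{ja}^2=-1$ and $\gamma_{jb}\gamma_{la}=-\gamma_{ja}\gamma_{lb}$. Two distinct elements $\gamma_{ja}$ anticommute if they share an index, and commute otherwise. Hence \eqref{eq:clifford} is equivalent to \eqref{eq:clifford2}. In homogeneous bases, passing from $A$ to $A'$ multiplies the matrix entries by fixed signs. So it is a bijection which respects isomorphisms.
\end{proof}

\begin{corollary}\label{cor:dplus3}
For $n=d+3$, the isomorphism classes of thin modules are in bijection with the points of a nonempty open subset of $M_{0,n}$.
\end{corollary}
\begin{proof}
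By Theorem \ref{thm:gale}, we may replace the arrangement by $n$ points on $\PP^1$. Fix $\alpha$ with $|\alpha|=1$. For a thin module we have $M_\alpha\simeq C^2$ and $M_{\alpha-e_i}=\ell_iC^2+Cz_i$ with $[z_i]\in\PP(k^2)$. Conversely, any points $[z_i]$ define a Cohen-Macaulay module by \eqref{eq:intersection}, as graded reflexive $C$-modules are now free. Isomorphism corresponds to the action of $\mathrm{PGL}_2$.

The two generators of $M_{\alpha-e_I}$ have degrees adding up to $|I|$, and the module is thin if and only if these always differ by at most one. It is enough to require this for $|I|=2t>0$, where it says that $M_{\alpha-e_I}$ vanishes in degree $t-1$. These conditions are open, and for $t=1$ they say that the $[z_i]$ are distinct. They can be satisfied by Proposition \ref{prop:curves}.
\end{proof}

Parabolic bundles on $\PP^1$ also appear in the study of nonequivariant Ulrich bundles on two quadrics in \cite{JLM}.

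\section{Rank four bundles and incident planes}\label{sec:planes}

In this section $d=2$, $n\ge4$, and all weights equal two. By Theorem \ref{thm:structure}, the results on thin modules below cover all indecomposable ACM bundles of rank four on all GL planes.

\subsection{The correspondence theorem}
Put $\EE=\OO(1)\oplus\OO^3$ on $\PP^2=\PP(U^*)$. The space $W=H^0(\EE)$ has dimension six and contains $\Pi_0:=U$. The fibre of $\EE$ at $[x]$ is $W/x^\perp$, where $x^\perp\subset U$. The automorphisms of $\EE$ are the automorphisms of $W$ which are scalar on $U$. We use projective language in $\PP(W)=\PP^5$, so that a \emph{plane} is a three-dimensional subspace.

A \emph{configuration} is a sequence of planes $\Pi_0,\Pi_1,\dots,\Pi_n$, any two of which meet in exactly one point, such that $\Pi_0\cap\Pi_i=k\ell_i$. Along the line $H_i$, the plane $\Pi_i$ generates a subbundle of $\EE|_{H_i}$ of rank two. For $I\subset\{1,\dots,n\}$, let $\EE_I\subset\EE$ be the sheaf of sections whose restriction to $H_i$ lies in this subbundle for all $i\in I$. The configuration is \emph{admissible} if
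$$H^*(\PP^2,\EE_I(t))=0\qquad\text{whenever }|I|-2t\in\{3,4\}.$$
These are finitely many conditions.

Fix $\alpha$ with $|\alpha|=2$. For a thin module $M$, the sheaf of $M_\alpha$ is isomorphic to $\EE$. We choose an isomorphism and let $\Pi_i\subset W$ be the part of $M_{\alpha-e_i}$ of degree zero. It is a plane.

\begin{lemma}\label{lem:position}
The planes of a thin module have the following properties.
\begin{itemize}
\item[(a)] They form a configuration.
\item[(b)] Let $m_i\in(W/U)^*$ define the hyperplane $U+\Pi_i$. Any three of the $m_i$ are independent.
\item[(c)] No four of $\Pi_1,\dots,\Pi_n$ pass through one point, lie in one hyperplane, or meet one plane in at least a line.
\end{itemize}
\end{lemma}
\begin{proof}
By passing to faces through $\alpha$, we may assume $n=4$. By Propositions \ref{prop:unique} and \ref{prop:curves}, $M$ is a twist of \eqref{eq:model}. After exchanging some $u_i$ with $v_i$, we get
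$$W=S_2,\qquad\Pi_i=u_iS_1,\qquad\ell_i=u_iv_i .$$
Any three of the $u_iv_i$ span the net of conics $U$, which has no base point. Hence any three $u_i$ are independent, and so are any three $v_i$. For the same reason, two independent members of $U$ have no common factor. Thus $U\cap\Pi_i=k\ell_i$ and $\Pi_i\cap\Pi_j=ku_iu_j$, which gives (a).

The Gorenstein ring $S/(U)$ has socle degree three. Its multiplication identifies $(W/U)^*$ with $S_1$, and $[m_i]$ with $[v_i]$. This gives (b).

Any three of the planes $u_iS_1$ span $S_2$ and have no common point. Suppose that a plane meets all four in at least a line. By (a) it is none of them, so it meets them in four lines, and these lines meet each other. The line in $\Pi_1$ then contains the independent vectors $u_1u_2$, $u_1u_3$, $u_1u_4$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:config}
The construction above is a bijection between the isomorphism classes of thin modules and the admissible configurations modulo $\operatorname{Aut}\EE$.
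\end{theorem}
\begin{proof}
Let $M$ be thin. The quotient $M_{\alpha-e_i}/\ell_iM_\alpha$ defines a subbundle of $\EE|_{H_i}$ of rank two which contains the image of $\Pi_i$. So by \eqref{eq:intersection}, the sheaf of $M_{\alpha-e_I}$ is $\EE_I$. Hence the configuration determines $M$. By \eqref{eq:types}, the bundle $\EE_I(t)$ is a sum of copies of $\OO(-1)$ and $\OO(-2)$ when $|I|-2t\in\{3,4\}$. Thus the configuration is admissible.

Conversely, given an admissible configuration, put $M_{\alpha-e_I}=\bigoplus_tH^0(\EE_I(t))$ and extend by \eqref{eq:lattice}. This defines a graded $R$-module $M$. Let $\mathcal F$ be its sheaf on the surface $\operatorname{Proj}R\subset\PP^{n-1}$, formed with respect to the $\Z$-grading. Computing local cohomology over $C$ gives
$$H^q(\mathcal F(s))=\bigoplus_{2-|I|+2t=s}H^q(\EE_I(t)).$$
So $\mathcal F(-1)$ and $\mathcal F(-2)$ have no cohomology. By \cite[Proposition 2.1]{ES1}, such a sheaf on a surface is Ulrich: its module of sections $M$ is maximal Cohen-Macaulay and generated in degree zero, and $\mathcal F(s)$ has no higher cohomology for $s\ge0$. The bundle $\EE_I$ has rank four and degree $1-2|I|$, and admissibility gives one zero of its Hilbert polynomial. Hence
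$$\chi(\EE_I(t))=\tfrac12(2t+4-|I|)(2t+3-|I|),$$
and $M$ is thin. Its planes contain the $\Pi_i$, so they are equal to them.
\end{proof}

We shall use the following classical theorem.

\begin{theorem}[Morin \cite{Mo}; see also \cite{OG1}]\label{thm:morin}
For an irreducible family of pairwise incident planes in $\PP^5$, one of the following holds. All members pass through one point; or all lie in one hyperplane; or all meet one plane in at least a line; or all lie on one smooth quadric; or all are tangent to one Veronese surface; or all meet one Veronese surface in a conic.
\end{theorem}

For the Veronese surface of squares in $\PP(\Sym^2V)$ with $\dim V=3$, the tangent planes are the spaces $uV$. The planes of its conics are the spaces $\Sym^2V_1$ with $\dim V_1=2$. The next lemma is the point where the Cohen-Macaulay condition says more than incidence does.

\begin{lemma}\label{lem:six}
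For a thin module, there is no set $I\subset\{1,\dots,n\}$ with $|I|=6$ such that $\Pi_0$ and the $\Pi_i$ with $i\in I$
\begin{itemize}
\item[(a)] lie on a smooth quadric, or
\item[(b)] are tangent to a Veronese surface.
\end{itemize}
\end{lemma}
\begin{proof}
For $|I|=6$, the Hilbert function gives $\EE_I\simeq\OO(-2)\oplus\OO(-3)^3$.

(a) Write $W=U\oplus U^*$ so that the quadric is $\langle y,x\rangle=0$. The tautological inclusion $\OO(-1)\subset U^*\otimes\OO$ gives a nonzero map $\OO(-1)\to\EE$. Let $i\in I$. Since $\Pi_i$ is isotropic and contains $\ell_i$, its projection to $U^*$ is $\ell_i^\perp$. So for $[x]\in H_i$ it contains a vector $y+x$ with $y\in U$, and isotropy gives $y\in x^\perp$. Thus $x$ lies in the image of $\Pi_i$ in the fibre $W/x^\perp$. We obtain a nonzero map $\OO(-1)\to\EE_I$, which is impossible.

(b) Write $W=\Sym^2V$ and $\Pi_i=u_iV$, and identify $U=u_0V$ with $V$. Then $[\ell_i]=[u_i]$. Evaluation of conics at $x\in V^*$ kills $u_0x^\perp$, so it defines a nonzero map $\EE\to\OO(2)$. Along $H_i$ this map kills $\Pi_i$. It therefore restricts to a nonzero map $\EE_I\to\OO(-4)$, which is again impossible.
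\end{proof}

\subsection{The sextic}

\begin{theorem}\label{thm:sextic}
If a thin module exists, then some nonzero sextic form on $U$ is singular at $\ell_1,\dots,\ell_n$.
\end{theorem}

We first describe incidence by linear algebra. Choose a complement $U'$ of $U$ in $W$, identify it with $W/U$, and put $B=\Hom(U',U)=U\otimes U'^*$. After choosing volume forms, we have a cross product $U'^*\times U'^*\to U'$ and a symmetric trilinear form $D$ on $B$ with
$$D(\ell\otimes m,\ \ell'\otimes m',\ \Phi)=\det\bigl(\ell,\ell',\Phi(m\times m')\bigr).$$
For a tensor $b=\ell\otimes m$ of rank one, put $T_b=\ell\otimes U'^*+U\otimes m$.

A plane $\Pi$ which meets $U$ in a single point has the form
$$\Pi=k\ell+\{\Phi u+u\mid u\in\ker m\},$$
where $\Phi\in B$ is unique modulo $T_b$ for $b=\ell\otimes m$. The map $\Phi\mapsto\varphi=D(b,\Phi,-)$ identifies $B/T_b$ with $T_b^\perp\subset B^*$. So such planes correspond to pairs $(b,\varphi)$ with $b$ of rank one and $\varphi\in T_b^\perp$, up to a common scalar. The planes of $(b,\varphi)$ and $(b',\varphi')$ meet if and only if
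\begin{equation}\label{eq:incidence}
\varphi(b')=\varphi'(b).
\end{equation}
Indeed, if $[\ell]=[\ell']$ or $[m]=[m']$, then the planes meet and both sides vanish. Otherwise both conditions say that $(\Phi-\Phi')(m\times m')\in k\ell+k\ell'$.

Replacing $U'$ by the graph of $\Phi_0\in B$ subtracts $D(b,\Phi_0,-)$ from $\varphi$. The quadratic forms $b\mapsto D(b,b,\Phi_0)$ are the linear combinations of $2\times2$ minors. These are exactly the quadratic forms which vanish on all tensors of rank one.

\begin{proof}[Proof of Theorem \ref{thm:sextic}]
It suffices to find a cubic through the points, or a nonzero form of degree at most six which is singular at them. In particular, we may assume $n\ge10$.

Let $(b_i,\varphi_i)$ with $b_i=\ell_i\otimes m_i$ describe $\Pi_i$. If $\varphi_i=0$, then $\Pi_i$ meets $U'$ in a line. So by Lemma \ref{lem:position}(c),
\begin{equation}\label{eq:nontrivial}
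\text{for every choice of $U'$, at most three of the $\varphi_i$ vanish.}
\end{equation}
Let $\Psi\subset B^*$ be the space of linear forms vanishing at all $b_i$. It contains no form of rank one, because a line contains at most two of the $[\ell_i]$ and at most two of the $[m_i]$.

Choose a basis of the span of the $b_i$ among the $b_i$. By \eqref{eq:incidence}, there is a symmetric bilinear form $q$ on $B$ with $q(b_i,-)=\varphi_i$ for the members of this basis. Using \eqref{eq:incidence} again, we find that for all $i$,
\begin{equation}\label{eq:q}
\varphi_i=q(b_i,-)+\psi_i\qquad\text{with }\psi_i\in\Psi .
\end{equation}
By changing $U'$, we may add any combination of $2\times2$ minors to $q$.

\emph{Step $1$: the case $\dim\Psi\ge3$.} Choose $\Psi_0\subset\Psi$ of dimension three. The pairing $(m,\psi)\mapsto\psi(\ell\otimes m)$ on $U'^*\times\Psi_0$ is a $3\times3$ matrix of linear forms in $\ell$. It is singular at each $\ell_i$, so we are done unless its determinant vanishes identically.

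A linear space of singular $3\times3$ matrices has, in suitable bases, a zero row, a zero column or a zero $2\times2$ block, or else it is the space of alternating matrices \cite[Theorem 1.1]{EH}. In our situation, no nonzero $\psi$ pairs trivially with everything. If $\Psi_0$ kills $U\otimes m$ for some $m\ne0$, then it is a three-dimensional space of $3\times2$ matrices, and so contains one of rank one. A zero $2\times2$ block also gives a form of rank one. Hence we can identify $U'^*$ with $U$ so that $\Psi_0$ consists of the alternating forms. After rescaling, $b_i=\ell_i\otimes\ell_i$.

If $\Psi\ne\Psi_0$, the points lie on a conic. Otherwise the $\psi_i$ vanish on symmetric tensors, and \eqref{eq:q} shows that the quartic $q(\ell\otimes\ell,\ell\otimes\ell)$ is singular at each $\ell_i$. Suppose that this quartic is zero. The quadrics containing the Veronese surface are spanned by the $2\times2$ minors, so we may assume that $q$ restricts to zero on the symmetric tensors. Then for all $\ell$,
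$$0=\varphi_i(\ell\otimes\ell)=\det\bigl(\ell_i,\ell,\Phi_i(\ell_i\times\ell)\bigr).$$
This says that $\langle\Phi_iu,u\rangle=0$ for all $u\in\ell_i^\perp$. So $\Pi_0,\dots,\Pi_n$ lie on the standard quadric in $U\oplus U^*$, contrary to Lemma \ref{lem:six}(a).

\emph{Step $2$: a discriminant.} From now on $\dim\Psi\le2$. For $\ell\in U$, consider the quadratic form
$$\Theta_\ell(m,\psi)=q(\ell\otimes m,\ell\otimes m)+2\psi(\ell\otimes m)$$
on $U'^*\oplus\Psi$. Since $\Theta_{t\ell}(m,\psi)=\Theta_\ell(tm,\psi)$, its discriminant is a sextic form in $\ell$.

Put $w_i=(m_i,\psi_i)$. As $\varphi_i$ kills $T_{b_i}$ and $\Psi$ kills $b_i$, the function $(\ell,w)\mapsto\Theta_\ell(w)$ vanishes at $(\ell_i,w_i)$ together with all its first derivatives. Thus $w_i$ lies in the kernel of $\Theta_{\ell_i}$, and $\Theta_\ell(w_i)$ vanishes to second order at $\ell_i$. Expanding a determinant in a basis which begins with $w_i$, we see that
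\begin{equation}\label{eq:double}
\begin{gathered}
\text{on any fixed subspace containing $w_i$, the discriminant of $\Theta_\ell$}\\
\text{vanishes to second order at $\ell_i$.}
\end{gathered}
\end{equation}
So we are done unless $\Theta_\ell$ is degenerate for all $\ell$, which we now assume.

\emph{Step $3$: the general $\Theta_\ell$ has corank one.} Each nonzero $\psi\in\Psi$ kills $\ell\otimes U'^*$ for at most one point $[\ell]$, and $\dim\PP(\Psi)\le1$. So for general $\ell$ there is no such $\psi$. For these $\ell$, the projection $(m,\psi)\mapsto m$ identifies the kernel of $\Theta_\ell$ with the kernel of the form $q(\ell\otimes m,\ell\otimes m)$ on the space
$$\{m\mid\psi(\ell\otimes m)=0\text{ for all }\psi\in\Psi\},$$
which has dimension $3-\dim\Psi$. Suppose that the corank is at least two. Then $\dim\Psi\le1$.

If $\Psi=k\psi$, then $q(b,b)$ vanishes on the reduced irreducible divisor $\psi=0$ of $\PP(U)\times\PP(U'^*)$. After changing $U'$, we have $q(b,b)=\psi(b)\psi'(b)$ on $B$ for some linear form $\psi'$. Hence $\varphi_i\in k\psi$ for all $i$. But $\psi$ kills $T_{b_i}$ for at most one $i$. This contradicts \eqref{eq:nontrivial}.

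If $\Psi=0$, then $q(\ell\otimes m,\ell\otimes m)$ has rank at most one in $m$. So it equals either $\kappa(\ell\otimes m)^2$ with $\kappa\in B^*$, or $g(\ell)m(u)^2$ with a nonzero conic $g$ and $0\ne u\in U'$. In the first case we may assume $q=\kappa\otimes\kappa$. Then $\kappa(b_i)^2=\varphi_i(b_i)=0$, so all $\varphi_i$ vanish, contrary to \eqref{eq:nontrivial}. In the second case, for each $i$ either $m_i(u)=0$ or $g$ is singular at $\ell_i$. This forces $n\le4$.

\emph{Step $4$: the kernel.} By Step 3, the adjugate matrix of $\Theta_\ell$ has the form $g(\ell)\,w(\ell)w(\ell)^{T}$. Here $g\ne0$, and $w(\ell)=(m(\ell),\psi(\ell))$ is a polynomial vector with coprime entries which lies in the kernel and has $m(\ell)\not\equiv0$. By the scaling rule in Step 2, $m$ and $\psi$ are homogeneous of degrees $e$ and $e+1$, and $\deg g=4-2e$. In particular $e\le2$.

If $w(\ell_i)\notin kw_i$, choose a linear form $\lambda$ with $\lambda(w_i)=0$ and $\lambda(w(\ell_i))\ne0$. The discriminant of $\Theta_\ell$ on $\ker\lambda$ is a nonzero constant times $g(\ell)\lambda(w(\ell))^2$. By \eqref{eq:double}, $g$ is singular at $\ell_i$. Call $i$ \emph{good} if $w(\ell_i)$ is a nonzero multiple of $w_i$. We have shown that if $i$ is not good, then $g$ is singular at $\ell_i$ or $m(\ell_i)=0$.

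Write $m=h\,m'$, where $m'$ has coprime entries. If $m'$ is constant, then at most one index is good, because the $[m_i]$ are distinct. The quartic $gh^2$ is singular at all the other points. Multiplying it by the square of a suitable linear form gives the required sextic.

It remains to exclude the case where $m'$ is not constant. If $e=1$, then the conic $g$ is singular at no more than two of the points, and $m$ vanishes at no more than one. If $e=2$, then $g$ is constant, and $m$ vanishes at no more than four of the points when $\deg h=0$, and three when $\deg h=1$. Since $n\ge10$, at least six indices are good.

\emph{Step $5$: an application of Morin's theorem.} For $m(\ell)\ne0$, put
$$b(\ell)=\ell\otimes m(\ell),\qquad\varphi(\ell)=q(b(\ell),-)+\psi(\ell).$$
Since $w(\ell)$ lies in the kernel, $\Psi$ kills $b(\ell)$ and $\varphi(\ell)$ kills $\ell\otimes U'^*$. Differentiating the identity $\Theta_\ell(w(\ell))=0$ shows that $\varphi(\ell)$ also kills $U\otimes m(\ell)$. So $(b(\ell),\varphi(\ell))$ defines a plane $\Pi(\ell)$ with $\Pi(\ell)\cap\Pi_0=k\ell$. These planes form an irreducible family. They are pairwise incident by \eqref{eq:incidence} and the symmetry of $q$. Moreover $\Pi(\ell_i)=\Pi_i$ for every good $i$.

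The first three cases of Theorem \ref{thm:morin} are excluded by Lemma \ref{lem:position}(c). The family covers a dense subset of $\Pi_0$. So if it lies on a smooth quadric, then so does $\Pi_0$, contrary to Lemma \ref{lem:six}(a).

In the last two cases $W=\Sym^2V$, and $\Pi_0$ is a net of singular conics. By Bertini's theorem, such a net has a fixed line or a fixed singular point. So it has the form $uV$ or $\Sym^2V_1$. Planes of these two different kinds are disjoint or meet in a line. Hence $\Pi_0$ is of the same kind as the $\Pi(\ell)$. Two distinct planes of the second kind meet in a square, and squares are not dense in $\Pi_0$. Thus all these planes are tangent to the Veronese surface, contrary to Lemma \ref{lem:six}(b).
\end{proof}

\begin{corollary}\label{cor:cubic}
Assume that a thin module exists for $n$ lines in $\PP^2$.
\begin{itemize}
\item[(a)] If the lines are general, then $n\le9$.
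\item[(b)] If $n\ge13$, then the dual points lie on a cubic.
\end{itemize}
\end{corollary}
\begin{proof}
(a) No sextic is singular at ten general points of the plane \cite{AH}.

(b) Write the sextic as $g^2h$ with $h$ squarefree. The dual points outside $g=0$ are singular points of $h=0$. If $\deg g=3$, we are done. If $\deg g=2$, at most one point lies outside $g=0$, and we add a line through it.

A reduced quartic has at most six singular points, and a line contains at most two of our points. So $\deg g=1$ would give $n\le8$. Finally, a reduced sextic with $c$ components has at most $9+c$ singular points, by the genus formula. So $\deg g=0$ forces $c\ge4$. Then two components are lines, and $n\le2+2+6$, a contradiction.
\end{proof}

\section{General Geigle-Lenzing projective spaces}\label{sec:general}

In this section we return to arbitrary weights $p_i\ge2$, and transfer the results on planes to higher dimensions by means of layers and Gale duality.

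\begin{theorem}\label{thm:general}
Let $\X$ be a GL space of dimension $d\ge2$ with general hyperplanes, and choose $r\ge d+2$ of them.
\begin{itemize}
\item[(a)] If \eqref{eq:dynkin} holds, there is a minimal bundle ramified along exactly these hyperplanes.
\item[(b)] If such a bundle exists, then $r\le d+7$. If moreover $d\ge6$, then $r\le d+3$.
\end{itemize}
In particular, for $d\ge6$, every minimal bundle is either a $d$-extension bundle or an inflation of a member of one of the $d$-dimensional families in Corollary \ref{cor:dplus3}.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:structure}, the question is whether $r$ general hyperplanes carry a thin module. The Gale dual of a general arrangement is general, and so is the arrangement it induces on one of its hyperplanes.

(a) Condition \eqref{eq:dynkin} holds exactly in the following cases:
$$r\le d+3;\qquad d=2,\ r\le9;\qquad r=d+4\le9;\qquad(d,r)=(3,8).$$
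In the first case the dual points lie on a rational normal curve. In the second they lie on a smooth cubic. In the fourth they lie on a smooth intersection of two quadrics, which is an elliptic normal curve. So Proposition \ref{prop:curves} applies in these cases. The third case follows from the second by Theorem \ref{thm:gale}.

(b) Taking layers $d-2$ times gives a thin module for $r-d+2$ general lines in a plane. By Corollary \ref{cor:cubic}(a), $r\le d+7$. If $r\ge d+4$, then taking faces gives a thin module for $d+4$ general hyperplanes in $\PP^d$. Its Gale dual is a thin module for $d+4$ general lines in a plane. Hence $d\le5$.
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether nine general planes in $\PP^3$ carry a thin module. If they do not, then \eqref{eq:dynkin} is necessary in every dimension $d\ge2$. Indeed, by taking faces it is enough to exclude $(d,r)=(3,9)$, $(4,9)$ and $(5,10)$. A layer reduces the third case to the second, and the second is Gale dual to the first.
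\end{remark}

\end{document}
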